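# A short proof of the Morse inequalities for the resonant T‑curvature equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ndiaye's existence theorem for the resonant prescribed $T$‑curvature problem. It covers every resonant value and assumes nothing about the sign of the Paneitz operator. We work with the free energy of the boundary density at a nearby nonresonant mass. If the resonant problem has no solution, the critical points of this energy are described by one explicit function of finitely many variables, and ordinary Morse theory applies.

## 1. The theorem

Let $(\overline M,g)$ be a compact four‑manifold with boundary $N$ and induced metric $\hat g$. Let $P^4,P^3$ be the Paneitz and Chang–Qing operators and $Q,T$ their curvatures. As in [N], assume
$$H_g=0,\qquad \ker\mathbb P^{4,3}_g=\mathbb R,\qquad \int_MQ+\int_NT=4\pi^2k,\quad k\in\{1,2,\dots\}.$$
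The kernel condition says that only constants satisfy $P^4u=0$, $P^3u=\partial_nu=0$. A smooth $K>0$ is the $T$‑curvature of a conformal metric with zero $Q$‑curvature and minimal boundary exactly when the following problem has a solution:
$$P^4u+2Q=0\ \text{ in }M,\qquad P^3u+T=Ke^{3u},\quad \partial_nu=0\ \text{ on }N.\tag{1}$$

The Green function $G(a,\cdot)$ is the boundary value of the solution of
$$P^4u+\tfrac2kQ=0,\quad P^3u+\tfrac1kT=4\pi^2\delta_a,\quad \partial_nu=0,\quad \int_MQu+\int_NTu=0.\tag{2}$$
It is symmetric by Green's formula. Let $\hat g_a=e^{2u_a}\hat g$ be a conformal normal metric at $a$, so that $u_a$, $du_a$ and $\mathrm{Ric}_{\hat g_a}$ vanish at $a$. Put $H(a,x)=G(a,x)+2\log d_{\hat g_a}(a,x)$ and $h(a)=H(a,a)$. For an unordered configuration $A$ of $k$ distinct points $a_i\in N$, define
$$\mathcal F_K(A)=\sum_i\Big(h(a_i)+\sum_{j\ne i}G(a_i,a_j)+\tfrac23\log K(a_i)\Big),\qquad 
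\mathcal F_i^A=Ke^{3H(a_i,\cdot)+3\sum_{j\ne i}G(a_j,\cdot)}.$$
At a critical point of $\mathcal F_K$, set
$$\mathcal L_K(A)=\sum_i\Big[(\mathcal F_i^A)^{1/2}\big(\Delta_{\hat g}-\tfrac18R_{\hat g}\big)(\mathcal F^A_i)^{1/6}\Big](a_i),\qquad i_\infty(A)=4k-1-\mathrm{Morse}(\mathcal F_K,A).$$

Condition **(ND)** says that $\mathcal F_K$ is a Morse function and that $\mathcal L_K\neq0$ at its critical points. It presupposes that $H(a_i,\cdot)$ has a second‑order Taylor expansion at $a_i$ when $A$ is critical. We use only this, not the stronger assertion $H\in C^{3,\beta}$ made in [N].

Let $B_n$ be the space of probability measures on $N$ supported on at most $n$ points. All homology has $\mathbb Z_2$ coefficients. Put $\Pi_0=1$ and $\Pi_n(t)=\sum_p\dim\widetilde H_p(B_n)\,t^{p+1}$ for $n\geq 1$.

**Theorem.** *Assume (ND). If (1) has no solution, there are polynomials $Q_\pm$ with nonnegative integer coefficients such that*
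$$\sum_{\mathcal L_K(A)<0}t^{i_\infty(A)}=\Pi_{k-1}(t)+(1+t)Q_-(t),\tag{A}$$
$$\sum_{\mathcal L_K(A)>0}t^{i_\infty(A)+1}=\Pi_{k}(t)+(1+t)Q_+(t).\tag{B}$$
*The sums run over the critical points of $\mathcal F_K$, which are finite in number.*

Write the left side of (A) as $\sum m^k_pt^p$ and write $Q_-=\sum x_pt^p$. Comparing coefficients gives the system of [N, Theorem 1.1] for $k=1$ and that of [N, Theorem 1.4] for $k\ge2$. Thus (A) is the main theorem of [N]: *if that system has no nonnegative solution, then (1) is solvable.*

**Conventions.** We correct some slips in the printed definitions of [N].

- The numbers $m_p^k$ count unordered critical points with $\mathcal L_K<0$, and $K$ enters $\mathcal F_i^A$ to the first power, as in [AN2]. If all critical points were counted, the $k=1$ system would never be solvable, since $\chi(N)=0$. The theorem would then contradict the Kazdan–Warner obstruction on the hemisphere.
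- The normalization in (2) is the one that gives the symmetry used in [N].
- The printed system omits $\widetilde H_0(B_{k-1})$, which vanishes unless $k=2$ and $N$ is disconnected.

### Previous work and what is new

The nonresonant problem was solved by Chang–Qing [CQ] and Ndiaye [N1]. The proof in [N] follows Ahmedou–Ndiaye [AN1]. It uses sharp pointwise blow‑up estimates, four families of gradient expansions, a pseudogradient and a Morse lemma at infinity, and the topology of low sublevels.

The most recent treatments I know, for the closed and singular Paneitz equations [AN2, AWZ], keep this architecture and obtain further results such as degree formulas. In [AN2] the blow‑up estimates are quoted, and the low sublevels alone take about fifteen pages.

The main contribution here is the proof, which has three simplifications.

1. Using the density as the unknown removes the negative eigenspace from the argument.
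2. One contraction formula (Lemma 2) gives both mass quantization and the homology of low sublevels.
3. One energy expansion (Lemma 6) gives the number and indices of all solutions near resonance. No theory of critical points at infinity is needed.

Relation (B), which is not in [N], comes from the same argument. Apart from textbook elliptic theory, dynamics and topology, the proof quotes one result.

**Classification** (Xu [X]). *Let $\sigma>0$ be $C^1$ and integrable on $\mathbb R^3$, and suppose $\log\sigma(x)=6\int\log\frac{|y|}{|x-y|}\,\sigma(y)\,dy+\mathrm{const}$. Then $\sigma$ is obtained from $b(x)=\frac4{\pi^2}(1+|x|^2)^{-3}$ by a translation and a mass‑preserving dilation.*

Several ideas are borrowed. The free energy comes from [CLMP], and entropy duality is applied to sublevels in [AHWZ]. I use the symmetrization of [OS], the Jensen argument of [BM], a variant of Lucia's flow [L], and a reduction in the style of [AB]. Barycenters enter as in [DM, M]. On surfaces, approximation from nonresonant masses appears in [CL, ABA], and uniqueness of bubbling solutions in [BJLY].

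## 2. The kernel and the free energy

Let $d=\min(\mathrm{dist}_{\hat g},1)$, and let $D(a,r)$ denote an open ball. We identify densities with measures and write $G\rho=\int G(\cdot,y)\rho(y)\,dy$.

**Lemma 1.** *$G$ is smooth off the diagonal. In any chart, with $c=(x+y)/2$ and $z=x-y$,*
$$G=-2\log|z|_{\hat g(c)}+h(c)+\Gamma_1(c,z)+\Gamma_2(c,z)+p(c,z)\log|z|+\Gamma_3(x,y).$$
*Here $h$ is smooth. For $j=1,2$, the function $\Gamma_j$ is smooth for $z\neq0$, and is even and homogeneous of degree $j$ in $z$. The function $p$ is a quadratic form in $z$ depending smoothly on $c$, and $|\nabla^j\Gamma_3|\le C|z|^{5/2-j}$ for $j\le2$. The mean of $\Gamma_1(c,\cdot)$ on the unit sphere of $T_cN$ is zero.*

*Proof.* In the half‑space model of (2), the decaying solution with $\partial_nu=0$ is $(1+|\xi|t)e^{-|\xi|t+ix\cdot\xi}$, and $P^3$ multiplies its trace by $|\xi|^3$. So the boundary problem is elliptic, and $G$ is the kernel of a classical pseudodifferential operator with principal symbol $4\pi^2|\xi|^{-3}$ [BdM].

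Such a kernel has a termwise differentiable expansion $\sum_{j\ge0}(\Gamma_j+p_j\log|z|)$. Both $\Gamma_j$ and $p_j$ are homogeneous of degree $j$ in $z$, and $p_j$ is a polynomial [HW, §7.1]. The principal symbol gives the form of the term $j=0$. Symmetry makes all terms even in $z$, so $p_1=0$. We collect the terms with $j\geq3$ into the remainder.

In normal coordinates at $a$, the function $\Gamma_1(a,\cdot)$ depends linearly on the symbol of order $-4$ at $a$. In the parametrix construction, that symbol is a universal linear function of the first derivatives of the leading coefficients and the values of the next‑order coefficients. In Fermi coordinates these are linear in the second fundamental form at $a$. The mean of $\Gamma_1(a,\cdot)$ is thus an $O(3)$‑invariant linear function of that form, hence a multiple of $H_g(a)=0$. ∎

For a vector field $X$, put $G_X=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG$. By Lemma 1, $G+2\log d$ is Lipschitz and $|G_X|\le C\|X\|_{C^1}$. In normal coordinates at any point $a$,
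$$G_X(x,y)=-2\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}+Xh(a)+O\big(\|X\|_{C^1}(|x|+|y|)\big).\tag{3}$$

Critical points of $\mathcal F_K$ cannot approach a collision. Indeed, suppose exactly $j\ge2$ of the points tend to $a$. Take $X=x$ near $a$ and $X=0$ near the other limit points. By (3), the derivative of $\mathcal F_K$ along $X$ tends to $-2j(j-1)\neq0$. So under (ND) the critical set is finite.

A *solution of mass $m$* is a density $\rho$ with $\log\rho$ bounded and
$$\log(\rho/K)=3G\rho+\kappa,\qquad \int\rho=m,\tag{4}$$
for some constant $\kappa$. Solutions are smooth by bootstrapping. A solution of mass $k$ gives a solution of (1): integrate the solutions of (2) against $\rho(a)\,da$ and add a constant.

Solutions are the critical points, at fixed mass, of
$$F=S-I,\qquad S(\rho)=\int\rho\log\frac\rho K,\qquad I(\rho)=\frac32\int\rho\,G\rho .$$
Index and nondegeneracy refer to the Hessian $\int f^2/\rho-3\int f\,Gf$ on $\{\int f=0\}$. Its nonpositive eigenspaces consist of smooth functions, so these notions are the same in $C^0$, $L^\infty$ and $L^2$.

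Push $\rho$ forward by the flow of $X$. A change of variables shows that $F$ changes at the rate
$$F'_X(\rho)=-\int(\operatorname{div}X+X\log K)\rho-\frac32\iint G_X\,\rho\rho .\tag{5}$$
This rate vanishes when $\rho$ is a solution.

Finally, if $\rho(\Omega)\le\theta$ and $0<p\theta<3$, Jensen's inequality gives
$$\exp\Big(p\int_\Omega\log\frac1{d(x,y)}\,\rho(y)\,dy\Big)\le1+\frac1\theta\int_Nd(x,y)^{-p\theta}\rho(y)\,dy.\tag{6}$$
The right side is bounded in $L^1(dx)$ when the total mass is bounded.

## 3. Contraction and quantization

**Lemma 2.** *For $a\in N$ and small $R$, there is a vector field $X$ supported in $D(a,\sqrt R)$ whose forward flow maps $D(a,R)$ into itself, and for which*
$$F'_X(\rho)=3\int_0^1\big(\mu(s)-\mu(s)^2\big)\,ds+O(1/|\log R|),\qquad \rho(D(a,R))\le\mu(s)\le\rho(D(a,\sqrt R)).$$
*The error is uniform in $a$ and over densities of bounded mass.*

*Proof.* In normal coordinates at $a$ take $X=-\chi x$. Here $\chi$ is a radial nonincreasing cutoff, equal to $1$ on $D(a,R)$, supported in $D(a,\sqrt R)$, and with $|x||\nabla\chi|\le\eta:=4/|\log R|$. Then $\operatorname{div}X+X\log K=-3\chi+O(\eta)$.

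For $|y|\le|x|$ we have
$$\chi(x)x-\chi(y)y=\chi(x)(x-y)+(\chi(x)-\chi(y))y.$$
The last term has length at most $\eta|y|\log(|x|/|y|)\le\eta|x-y|$. Hence (3) gives
$$G_X=2\min(\chi(x),\chi(y))+O(\eta)$$
when $x,y\in D(a,R^{1/4})$. For all other pairs the same formula follows from $|\nabla G|\le C/d$. Insert this in (5) and put $\mu(s)=\rho\{\chi>s\}$. ∎

**Lemma 3.** *A sequence of solutions with masses tending to $m>0$ has a subsequence with one of two behaviours.*

1. *It converges uniformly to a solution of mass $m$.*
2. *The number $m$ is an integer, $\rho\rightharpoonup\sum_{i=1}^m\delta_{a_i}$ with distinct $a_i$, and $\rho\to0$ locally uniformly away from these points.*

*Proof.* Let $\nu$ be a weak limit. In Lemma 2, pass to the limit along the sequence and then let $R\to0$. This gives $\nu\{a\}=\nu\{a\}^2$, so every atom has mass one.

Since $G\ge-C$, the constant $\kappa$ in (4) is bounded above. Near a point that is not an atom, (6) with $p=12$ and $\theta=1/8$ bounds $\rho$ in $L^2$. Hence $G\rho$ is bounded on a smaller neighbourhood. If there are no atoms, $\log\rho$ is therefore bounded in $C^1$, and the first case holds.

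If $a$ is an atom, then $\liminf e^{3G\rho}\ge C^{-1}d(a,\cdot)^{-6}$, which is not integrable. Fatou's lemma forces $\kappa\to-\infty$, and the second case holds. ∎

## 4. Morse theory at a noninteger mass

**Proposition 4.** *Let $n<m<n+1$ with $n\ge0$ an integer. Suppose the solutions of mass $m$ are finite in number and nondegenerate. Then*
$$\sum_\rho t^{\operatorname{ind}\rho}=\Pi_n(t)+(1+t)Q_0(t),$$
*where $Q_0$ has nonnegative integer coefficients.*

We repeatedly use *absorption*. Suppose a semiflow on $Z$ preserves an open set $Y$ and every orbit enters $Y$. Then compact sets enter $Y$ in finite time, so $Y\subset Z$ induces an isomorphism in homology.

*Proof.* Fix $n/m<s_0<s_1<1$ and $1<\theta<1/s_1$, so that $n\theta<m<(n+1)\theta$. Put $F_s=S-sI$.

**Step 1: a flow.** Let $\mathcal D$ be the space of positive continuous densities of mass $m$. The map $\rho\mapsto v=\log(\rho/K)$ identifies it with the Banach space $C(N)/\mathbb R$. In the inner product of $L^2(\rho)/\mathbb R$, the gradient of $F_s$ is $V_s=v-3sG\rho$. It vanishes exactly when $s\rho$ is a solution of mass $sm$.

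By Lemma 3 there is $I_0>0$ such that no $V_s$ with $s\in[s_0,1]$ vanishes on $\{I\ge I_0\}$. If $G\rho$ is constant, it equals its mean, which is bounded. So we may also assume that $G\rho$ is nonconstant on this set.

There, let $s^*(v)$ minimize $\|V_s\|$ over $[s_0,1]$. This function is locally Lipschitz, and
$$\langle V_s,V_{s^*}\rangle\ge\|V_{s^*}\|^2>0\qquad(s_0\le s\le1).$$
Set $s(v)=1$ where $I\le I_0$, set $s(v)=s^*(v)$ where $I\ge I_0+1$, and interpolate linearly in $I$. Consider
$$\dot v=-v+3s(v)\,G\rho .$$
Young's inequality gives $\|G\rho\|_\infty\le C(1+S^+)\le C(1+\operatorname{osc}v)$, so the flow exists for all positive time. It strictly decreases $F$ except at solutions. On $\{I\ge I_0+1\}$ it decreases every $F_s$ with $s\in[s_0,1]$. In particular, $F_{s_0}=F+(1-s_0)I$ is bounded above on each forward orbit.

Suppose $I$ is bounded above on an orbit. Then $S$ and $G\rho$ are bounded, hence so are $v$ and $\rho$, and therefore $G\rho$ is bounded in $C^1$. Variation of constants shows that the orbit is precompact. Since $F$ is a strict Lyapunov function, the orbit converges to a solution.

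On every other orbit, $F_s=F_{s_0}-(s-s_0)I$ is unbounded below for each $s>s_0$. Let $\mathcal O_0$ be the union of these orbits. Fix $L$ large. For any $L'\ge L$, the sets
$$Y'=\{F_{s_1}<-L'\}\ \subset\ Y=\{F<-L\}$$
lie in $\{I>I_0+1\}$, because $S$ is bounded below. So they are forward invariant, and $\mathcal O_0$ is open. By absorption, the inclusions $Y'\subset Y\subset\mathcal O_0$ are homology isomorphisms.

**Step 2: a filtration.** List the solutions $\rho_1,\rho_2,\dots$ in order of nondecreasing $F$. Let $\mathcal O_j$ be the union of $\mathcal O_{j-1}$ and the orbits converging to $\rho_j$.

The linearized vector field at $\rho_j$ is $-\mathrm{Id}$ plus a compact operator, and it represents minus the Hessian. So $\rho_j$ is hyperbolic, with unstable dimension $\operatorname{ind}\rho_j$.

The stable manifold theorem gives a small product neighbourhood $\mathcal U$ of $\rho_j$ in which the local stable manifold $W^s$ is a forward invariant slice of that codimension. Orbits from $\mathcal U\setminus W^s$ pass close to a fixed compact sphere in the unstable manifold, on which $F<F(\rho_j)$. They therefore lie in $\mathcal O_{j-1}$.

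Thus $\mathcal O_j$ is open, and absorption and excision give
$$H_*(\mathcal O_j,\mathcal O_{j-1})\cong H_*(\mathcal O_{j-1}\cup\mathcal U,\mathcal O_{j-1})\cong H_*(\mathcal U,\mathcal U\setminus W^s).$$
This is $\mathbb Z_2$ in degree $\operatorname{ind}\rho_j$ and zero otherwise. The last $\mathcal O_j$ is the contractible space $\mathcal D$. By the exact sequences of the filtration, it remains to show that $H_*(Y')\cong H_*(B_n)$, where $B_0=\emptyset$.

**Step 3: concentration.** *Given $r>0$, if $L'$ is large then every $\rho\in Y'$ has mass greater than $\theta$ in some ball of radius $r$.*

Suppose all such balls have mass at most $\theta$. Put $\psi(x)=3s_1\int_{D(x,r)}\log(1/d(x,y))\rho(y)\,dy$. By (6), $\int e^\psi\le C$. Young's inequality then gives
$$s_1I\le\int\rho\psi+C_r\le S+C_r' ,$$
which proves the claim.

For $n=0$ this shows that $Y'$ is empty, and we are done. Assume now $n\ge1$.

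**Step 4: acyclic pieces.** A *cluster* $C$ is a nonempty union of at most $n$ balls of a common radius $R\le R_0$, with centres at mutual distance at least $2\sqrt R$. If $R_0$ is small, the set
$$Y(C)=\{\rho\in Y:\ \rho(D)>\theta\text{ for some ball $D$ of }C\}$$
is acyclic.

To see this, choose any nonempty collection of the balls. The densities in $\mathcal D$ with mass greater than $\theta$ in each chosen ball form a nonempty convex set. The sum of the corresponding fields from Lemma 2 preserves this set. Since $\theta>1$, it decreases $F$ there at a uniform rate. By absorption, the intersection of this convex set with $Y$ is acyclic. Mayer–Vietoris now gives the claim.

The space $B_n(C)$ of barycenters supported in $C$ is contractible, because shrinking the balls to their centres leaves a simplex. The space $\{\sigma\in B_n:\sigma(C)>0\}$ is also contractible. It deforms into $B_n(C)$ by reweighting with a continuous function that is positive exactly on $C$.

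**Step 5: comparison with $B_n$.** Take a maximal $r$‑separated subset of $N$ as a vertex set. Let $\mathcal K$ be the simplicial complex whose simplices $\Sigma$ are the sets of vertices containing no $n+1$ points at mutual distance at least $4r$. The cardinalities $|\Sigma|$ are bounded independently of $r$.

Assign a cluster $C_\Sigma$ to each simplex as follows. Put $\lambda(R)=6\sqrt R$. Start with a maximal $4r$‑separated subset of $\Sigma$ as centres, and with the iterate $R=\lambda^{n|\Sigma|}(r)$ as radius. Whenever two centres are closer than $2\sqrt R$, delete one and replace $R$ by $\lambda(R)$.

There are at most $n-1$ such steps, and $\Sigma$ always stays within $R/2$ of the centres. If $\Sigma'\subsetneq\Sigma$, the final radii satisfy $R_{\Sigma'}\le R_\Sigma/2$. So each ball of $C_{\Sigma'}$ lies in a ball of $C_\Sigma$. Fix $r$ so small that all radii are at most $R_0$, and then fix $L'$ as in Step 3.

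We define three maps.

- The map $\pi:Y'\to\mathcal K$ has barycentric coordinates proportional to $(\rho(D(a,2r))-\theta)^+$. It is well defined by Step 3 and the inequality $m<(n+1)\theta$.
- The map $\iota:\mathcal K\to B_n$ sends each $\Sigma$ into $B_n(C_\Sigma)$. It is constructed by induction over skeleta, using Step 4.
- The map $\varphi:B_n\to Y'$ replaces each $\delta_a$ by the multiple of $(\tau+d(a,\cdot))^{-6}$ of mass $m$, with $\tau$ small.

The last map does land in $Y'$. On its image $S\le3m|\log\tau|+C$ and $I\ge\frac{3m^2}n|\log\tau|-C$, while $s_1m>n$.

As $\tau\to0$, we have $\varphi(\sigma)\rightharpoonup m\sigma$ uniformly in $\sigma$. Also, $m\sigma$ has an atom of mass at least $m/n>\theta$. By compactness, for small $\tau$,
$$\varphi\iota(\Sigma)\subset Y(C_\Sigma),\qquad\text{and}\qquad \pi_a(\varphi\sigma)>0\ \Rightarrow\ \sigma(C_{\{a\}})>0.\tag{7}$$

We use the acyclic carrier theorem in the following form. Let $Z_\Sigma\subset Z$ be acyclic and increasing in $\Sigma$, and let $j:\mathcal K\to Z$ send $\Sigma$ into $Z_\Sigma$. Suppose $f:P\to Z$ and $p:P\to\mathcal K$ satisfy $f(x)\in Z_{\{a\}}$ whenever $p_a(x)>0$. Then $f_*=(jp)_*$. Indeed, we may assume $P$ is a finite complex. After fine subdivision, $p$ has a simplicial approximation $p'$ such that both $f$ and $jp'$ send each simplex $\Delta$ into $Z_{p'(\Delta)}$.

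Apply this first with $Z_\Sigma=\{\sigma:\sigma(C_\Sigma)>0\}$, $j=\iota$ and $p=\pi\varphi$. By (7), $(\iota\pi)_*\varphi_*=\mathrm{id}$.

Apply it next with $Z_\Sigma=Y(C_\Sigma)$, $j=\varphi\iota$ and $p=\pi$. It shows that $\varphi\iota\pi$ and the inclusion induce the same map $H_*(Y')\to H_*(Y)$. The inclusion is an isomorphism, so $\varphi_*(\iota\pi)_*=\mathrm{id}$ on $H_*(Y')$.

Hence $H_*(Y')\cong H_*(B_n)$. ∎

## 5. Reduction near a critical configuration

Fix a configuration $A$ and an ordering of it. Use $\hat g_{a_i}$‑normal coordinates $x$ on small disjoint balls $\Omega_i$ about the $a_i$. Extend $x$ outside these balls as a constant unit vector, so that $|x|\asymp d(\cdot,A)$. Partition $N$ into measurable *cells* $N_i\supset\Omega_i$.

On $\Omega_i$ write $K\,dS_g=\tilde K\,dx$. Put $\tilde G=G+2\log|x-y|$ when both points lie in the same $\Omega_i$, and $\tilde G=G$ otherwise.

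For the rest of this section, $A$ is critical.

**Lemma 5.** *On $\Omega_i\times\Omega_j$,*
$$\tilde G=P_{ij}(x,y)+J_{ij}(x,y)+O\big((|x|+|y|)^{5/2}\big).$$
*Here $P_{ij}$ is a polynomial of degree at most two, $J_{ij}=0$ for $i\ne j$, and $J_{ii}=c\cdot\partial_c\Gamma_1(0,z)$. The remainder obeys the same bound after applying $x\cdot\partial_x+y\cdot\partial_y$. The polynomials $P_{ii}(x,0)$ and $P_{ii}(x,x)$ are the 2‑jets of $H(a_i,\cdot)$ and $h+2u_{a_i}$. The function $\partial_c\Gamma_1(0,\cdot)$ has spherical mean zero.*

*Proof.* Only $i=j$ needs proof. In dimension three, vanishing Ricci curvature at $a_i$ means that $\hat g_{a_i}$ is Euclidean up to $O(|x|^3)$. Hence
$$-2\log|z|_{\hat g(c)}=-2\log|z|+2u_{a_i}(c)+O(|c|^3).$$
Put $y=0$ in Lemma 1. Since $H(a_i,\cdot)$ has a second‑order Taylor expansion, $\Gamma_1(0,\cdot)$ is linear. It is also even, so it is zero.

At the next order, $p(0,\cdot)=0$. The even term $\Gamma_2(0,\cdot)$ must be a quadratic form, and the odd term $J_{ii}(x,0)$ must vanish. Now expand the terms of Lemma 1 in $c$. The last assertion follows by differentiating the zero‑mean property of $\Gamma_1$ at $c=0$. ∎

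By the symmetry of $P_{ii}$, we have $\nabla\log\mathcal F^A_i(a_i)=\frac32\nabla_{a_i}\mathcal F_K=0$. Also $\tilde K=Ke^{-3u_{a_i}}(1+O(|x|^3))$, and $R_{\hat g_{a_i}}(a_i)=0$ gives $\Delta u_{a_i}(a_i)=\frac14R_{\hat g}(a_i)$. Put $f_i=\mathcal F_i^A(a_i)$. Then
$$\ell_i:=\Delta\Big(\log\tilde K+3\sum_jP_{ij}(\cdot,0)\Big)(0)=\frac{\Delta\mathcal F^A_i(a_i)}{f_i}-\frac34R_{\hat g}(a_i),\qquad \sum_if_i^{2/3}\ell_i=6\mathcal L_K(A).\tag{8}$$

### Approximate solutions

For small $\varepsilon$ and $q=(\xi_i,t_i,\alpha_i)_{i\le k}\in(\mathbb R^3\times\mathbb R\times\mathbb R)^k$, set
$$m_i=1+\varepsilon^2\alpha_i,\qquad \varepsilon_i=\varepsilon e^{t_i},\qquad b_i(x)=\varepsilon_i^{-3}\,b\Big(\frac{x-\varepsilon\xi_i}{\varepsilon_i}\Big).$$
The density $b_i$ is a stereographic image of the uniform probability measure on $S^3$. It has mean $\varepsilon\xi_i$ and covariance $\varepsilon_i^2\,\mathrm{Id}$, and
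$$2\int_{\mathbb R^3}\log|x-y|\,b_i(y)\,dy=\log(\varepsilon_i^2+|x-\varepsilon\xi_i|^2).\tag{9}$$

On $N_i$, let $U_q$ be the multiple of
$$b_i\cdot K|x|^6e^{3\sum_jG(a_j,\cdot)}$$
that has mass $m_i$. On $\Omega_i$ the second factor equals $\mathcal F^A_i=f_i+O(|x|^2)$. Therefore
$$U_q\,dS_g=\big(1+O(|x|^2+\varepsilon^2)\big)b_i\,dx\ \text{ on }\Omega_i,\qquad U_q=O(\varepsilon^3)\ \text{ away from }A.\tag{10}$$

Estimates in $q$ are uniform on bounded sets. Those in the next lemma also hold for the first two $q$‑derivatives, with the same proof. The reason is that $q$ enters only through $m_i$ and $b_i$, and $|\partial^j_qb_i|\le Cb_i$.

**Lemma 6.** *Modulo functions constant on each cell, the residual $R_q=\log(U_q/K)-3GU_q$ is $o(1)$ in $L^\infty$ and $O(\varepsilon^{3/2})$ in $L^2(U_q)$. With $m=\sum m_i$ and constants $C_A,C_*$,*
$$F(U_q)=C_A+(m-k)(3\log\varepsilon+C_*)+\varepsilon^2\phi(q)+o(\varepsilon^2),$$
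*where*
$$\phi(q)=-\tfrac34\mathcal F_K''(A)(\xi,\xi)+\sum_i\Big(\alpha_i(3t_i-\log f_i)-\tfrac12\ell_ie^{2t_i}\Big).\tag{11}$$

*Proof.* **The residual.** On $N_i$ we have $R_q=\mathrm{const}-3E$, where
$$E=GU_q-\sum_jG(a_j,\cdot)-\log\frac{|x|^2}{\varepsilon_i^2+|x-\varepsilon\xi_i|^2}.$$
Away from $A$, (10) gives $E=O(\varepsilon)$.

For $x$ near $a_i$, split $G=-2\log|x-y|\,1_{\Omega_i}(y)+\tilde G$. By (9) and (10), the first part contributes
$$-\log(\varepsilon_i^2+|x-\varepsilon\xi_i|^2)+O(\varepsilon^2|\log\varepsilon|)$$
to $GU_q$. For $y\in\Omega_j$, Lemma 5 shows that $\tilde G(x,y)-\tilde G(x,a_j)$ is a fixed linear function of $y$, up to $O(|x|^2+|y|^2)$. So the second part contributes $\sum_j\tilde G(x,a_j)+E_i+O(|x|^2+\varepsilon^2)$, with a constant $E_i=O(\varepsilon)$.

Thus $|E-E_i|\le C(|x|^2+\varepsilon^2|\log\varepsilon|)$ on $N_i$. Together with the estimate away from $A$, this gives the $L^\infty$ bound. The $L^2$ bound follows from $\int|x|^4U_q=O(\varepsilon^3)$.

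**The energy.** Restrict $U_q\,dS_g$ to $\Omega_i$ and normalize it to a probability density $\sigma_i=(1+\vartheta_i)b_i$ on $\mathbb R^3$. Then $|\vartheta_i|\le C\min(1,|x|^2+\varepsilon^2)$. Up to $O(\varepsilon^3|\log\varepsilon|)$,
$$F(U_q)=\sum_i\Phi(m_i\sigma_i)-\Big[\sum_im_i\int\sigma_i\log\tilde K+\frac32\sum_{i,j}m_im_j\iint\tilde G\,\sigma_i\sigma_j\Big],$$
where $\Phi(\sigma)=\int\sigma\log\sigma+3\iint\log|x-y|\,\sigma\sigma$.

At mass one, $\Phi$ is invariant under translations and dilations, and $b_i$ is critical by (9). Since $\int b_i\vartheta_i^2=O(\varepsilon^3)$, it follows that $\Phi(\sigma_i)=\Phi(b)+o(\varepsilon^2)$. Hence
$$\begin{aligned}\Phi(m_i\sigma_i)&=m_i\Phi(\sigma_i)+m_i\log m_i+3m_i(m_i-1)\iint\log|x-y|\,\sigma_i\sigma_i\\&=\Phi(b)+(m_i-1)(3\log\varepsilon_i+C_*)+o(\varepsilon^2).\end{aligned}$$

In the bracket, insert Lemma 5 and the Taylor expansion of $\log\tilde K$. The remainders contribute $O(\varepsilon^{5/2})$. The constant terms give
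$$\tfrac32\mathcal F_K(A)+\varepsilon^2\sum_i\alpha_i\log f_i+O(\varepsilon^4).$$
In the other terms, replacing $m_i\sigma_i$ by $b_i$ costs $o(\varepsilon^2)$.

The term $J_{ii}$ then integrates to zero. Indeed, reflection in the centre of $b_i$ lets us replace $c$ by $\varepsilon\xi_i$, and $z$ is radially distributed. The polynomial terms depend only on the means and covariances of the $b_i$. Since $A$ is critical, they give
$$\tfrac34\varepsilon^2\mathcal F_K''(A)(\xi,\xi)+\tfrac12\sum_i\ell_i\varepsilon_i^2 .$$
Adding these contributions proves (11). ∎

### Correcting the approximate solutions

Put $\omega=\varepsilon^{-3}(1+|x|/\varepsilon)^{-4}$, so that $U_q\le C\omega$. If $f$ has integral zero on each cell, then
$$\|Gf\|_\infty^2\le C\int f^2/\omega.\tag{12}$$
To prove this, add $2\log(\varepsilon+d(x,a_j))$ to $G(x,y)$ for $y\in N_j$. This leaves $Gf$ unchanged. By the triangle inequality, the new kernel is bounded in absolute value by
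$$C+2\log\big(1+d(y,a_j)/\varepsilon\big)+2\log\big(1+\varepsilon/d(x,y)\big).$$
This is bounded in $L^2(\omega\,dy)$ uniformly in $x$, so Cauchy–Schwarz gives (12).

Fix $q^0$ and write $U=U_{q^0}$. On $N_i$, let $Z_{i1},\dots,Z_{i4}$ be the derivatives of $\log b_i$ with respect to $(\xi_i,t_i)$ at $q^0$. Extend them by zero. They are bounded, being multiples of the four coordinate functions of $S^3$. Let $W$ be the space of bounded functions that are orthogonal in $L^2(U)$ to all the $1_{N_i}$ and $Z_{il}$.

**Lemma 7.** *There is $\eta>0$ such that the following hold for small $\varepsilon$.*

1. *The map $(q,w)\mapsto U_q+Uw$, for $|q-q^0|<\eta$ and $w\in W$ with $\|w\|_\infty<\eta$, is a diffeomorphism onto an open subset of $L^\infty$.*
2. *For each $q$, the functional $F$ has exactly one critical point $w_q$ in the variable $w$, and its Hessian in $w$ is positive definite. The value $F(U_q+Uw_q)$ has the expansion of Lemma 6, in $C^2$ with respect to $q$.*
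3. *Suppose $\varepsilon\to0$ and $q\to q^0$. If $\rho$ has the same cell masses as $U_q$ and $\rho/U_q\to1$ uniformly, then $\rho$ lies in this chart and its coordinates tend to $(q^0,0)$.*

*Proof.* Adding $Uw$ changes neither the cell masses nor the normalized moments $m_i^{-1}\int Z_{il}\rho$. The masses determine $\alpha$. For $\rho=U_q$, the moments are functions of $(\xi,t)$ that converge in $C^1$ as $\varepsilon\to0$. The Jacobian of the limit at $q^0$ is the Gram matrix of the $Z_{il}$ on $S^3$, which is invertible. The inverse function theorem gives (1) and (3).

Write $\|\cdot\|_2$ for the norm of $L^2(U)$. We claim that, for small $\varepsilon$,
$$3\int Uw\,G(Uw)\le\tfrac12\|w\|_2^2\qquad(w\in W).\tag{13}$$
Take $\varepsilon\to0$ and $\|w\|_2=1$. After rescaling and stereographic projection, a subsequence has weak limits $w_i\in L^2(S^3)$ with $\sum\|w_i\|^2\le1$. They are orthogonal to the spherical harmonics of degrees $0$ and $1$.

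The modified kernel used for (12) converges in Hilbert–Schmidt norm after rescaling, by the bound displayed there. Terms depending on only one variable integrate to zero, so distinct cells do not interact in the limit. The left side of (13) therefore tends to
$$-6\sum_i\iint_{S^3\times S^3}\log|\zeta-\zeta'|\,w_i(\zeta)w_i(\zeta').$$
For the uniform probability measure, the kernel $-6\log|\zeta-\zeta'|$ has eigenvalue $6/(l(l+1)(l+2))$ in degree $l\ge1$. The limit is thus at most $1/4$, which proves (13).

Let $\mathsf P$ be the orthogonal projection onto $W$. It is uniformly bounded in $L^\infty$. By (13), the operator $\mathcal Aw=w-3\mathsf PG(Uw)$ has a uniformly bounded inverse in $L^2(U)$. By (12), it has one in $L^\infty$ too. The equation for $w$ is
$$w=-\mathcal A^{-1}\mathsf P\big[R_q+\log(1+Uw/U_q)-w\big].$$
The function $\log(1+Uw/U_q)-w$ vanishes at $w=0$ and has $w$‑derivative $O(\eta)$. For small $\eta$, the right side is therefore a contraction in both norms. Its fixed point satisfies
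$$\|w_q\|_\infty=o(1),\qquad \|w_q\|_2=O(\varepsilon^{3/2}).$$
Differentiating the equation gives the same bounds for two $q$‑derivatives. Positivity of the Hessian follows from (13).

Finally, $F(U_q+Uw_q)-F(U_q)$ equals $\int R_qUw_q$ plus terms at least quadratic in $w_q$. It is therefore $O(\varepsilon^3)$ in $C^2$. ∎

Consequently, the solutions of mass $m$ in this chart correspond exactly to the critical points of $q\mapsto F(U_q+Uw_q)$ on the hyperplane $\sum\alpha_i=(m-k)/\varepsilon^2$. The correspondence preserves index and nullity, because the Hessian in $w$ is positive definite.

## 6. Every blow‑up sequence enters such a chart

**Lemma 8.** *Let a sequence of solutions converge to $\sum_{i=1}^k\delta_{a_i}$ as in Lemma 3. Then $A$ is critical. Moreover, after passing to a subsequence, there are scales $r\to0$ with the following property. For any choice of $\varepsilon\asymp r$, a further subsequence lies in the chart of Lemma 7 about some $q^0$, with coordinates tending to $(q^0,0)$.*

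*Proof.* Let $x_i\to a_i$ maximize $\rho$ on $N_i$. Write $\rho(x_i)=b(0)r_i^{-3}$, $m_i=\rho(N_i)$ and $r=\max r_i$.

**Profile.** The functions $\sigma(\zeta)=r_i^3\rho(x_i+r_i\zeta)$ are bounded and have bounded mass. Differentiating (4) gives, for $|\zeta|<\Lambda/2$,
$$\nabla\log\sigma(\zeta)=-6\int_{|\zeta'|<\Lambda}\frac{\zeta-\zeta'}{|\zeta-\zeta'|^2}\,\sigma(\zeta')\,d\zeta'+O(1/\Lambda)+o(1).$$
So a subsequence converges locally uniformly to a function satisfying the hypothesis of the classification theorem. The limit attains its maximum $b(0)$ at the origin, so it is $b$. Since $m_i\to1=\int b$, no mass is lost, and the convergence holds in $L^1$.

**Decay.** For $x\in N_i$, equation (4) gives
$$\log\frac{\rho(x)}{\rho(x_i)}=6\int_{N_i}\log\frac{d(x_i,y)}{d(x,y)}\,\rho(y)\,dy+O(1).$$
Choose $\Lambda$ so that $D(x_i,\Lambda r_i)$ has mass at least $35/36$ and the rest of $N_i$ has mass at most $2/36$. Suppose $\lambda=d(x,x_i)/r_i\ge2\Lambda$.

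On the ball, the ratio in the integrand is at most $2\Lambda/\lambda$. Elsewhere it is at most $(1+\lambda)(1+r_i/d(x,y))$. The logarithm of the last factor has bounded integral, because $\rho\le Cr_i^{-3}$ on $N_i$. Hence
$$\rho\le Cr_i^{-3}\big(1+d(\cdot,x_i)/r_i\big)^{-11/2}\ \text{ on }N_i,\qquad \int_{N_i}d(\cdot,x_i)^2\rho\le Cr_i^2.\tag{14}$$

**Centres and masses.** Take $X$ supported in $\Omega_i$ and equal to $X_0+\mu x$ near $x_i$, in normal coordinates centred at $x_i$. By (3) and (14), the identity $F'_X=0$ reads
$$3\mu(m_i-m_i^2)+m_iX_0\cdot\nabla\Big(\log K+\tfrac32m_ih+3\sum_{j\ne i}m_jG(\cdot,x_j)\Big)(x_i)=O(r).$$
Taking $X_0=0$ gives $m_i-1=O(r)$. Taking $\mu=0$ then gives $\nabla\mathcal F_K(x_1,\dots,x_k)=O(r)$. So $A$ is critical, and its nondegeneracy gives $d(x_i,a_i)=O(r)$.

Now take $X=x$ near $a_i$, in the coordinates of Section 5. By Lemma 5 and (14),
$$3(m_i^2-m_i)=\Big(\int_{N_i}x\rho\Big)\cdot\nabla\Big(\log\tilde K+3\sum_jm_jP_{ij}(\cdot,0)\Big)(0)+O(r^2).$$
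Both factors on the right are $O(r)$, because the gradient vanishes when all $m_j=1$. Thus $m_i-1=O(r^2)$.

**Scales.** Evaluating (4) at $x_i$ and using (14) gives $\kappa=(6m_i-3)\log r_i+O(1)$. So the numbers $\log r_i$ are comparable, and $(m_i-1)\log r_i\to0$. The same formula now gives $r_i\asymp r$.

**Uniform approximation.** For $\varepsilon\asymp r$, the parameters
$$q=\big(x_i/\varepsilon,\ \log(r_i/\varepsilon),\ (m_i-1)/\varepsilon^2\big)_{i\le k}$$
are bounded. Pass to a subsequence with $q\to q^0$.

The difference $f=\rho-U_q$ has integral zero on each cell, tends to zero in $L^1$, and satisfies $|f|\le C\omega$. By (12), $Gf\to0$ uniformly. By Lemma 6,
$$\log(\rho/U_q)=3Gf-R_q+\kappa$$
is then within $o(1)$ of a constant on each cell. The cell masses agree, so these constants tend to zero. Lemma 7(3) completes the proof. ∎

## 7. Proof of the theorem

Consider $\phi$ from (11) on the hyperplane $\sum\alpha_i=\gamma$. Its critical points are given by
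$$\xi=0,\qquad 3\alpha_i=\ell_ie^{2t_i},\qquad e^{t_i}=\tau f_i^{1/3}\quad\text{for some }\tau>0.$$
By (8), the constraint becomes
$$\gamma=2\tau^2\mathcal L_K(A).\tag{15}$$
Since $\mathcal L_K(A)\ne0$, there is exactly one critical point if $\gamma\mathcal L_K(A)>0$, and none otherwise.

At this point the Hessian in $\xi$ is nondegenerate, with index $3k-\mathrm{Morse}(\mathcal F_K,A)$. In the remaining variables the Hessian is
$$6\sum_i\dot\alpha_i\dot t_i-6\sum_i\alpha_i\dot t_i^2,\qquad \sum_i\dot\alpha_i=0.$$
Write $\dot t=s(1,\dots,1)+t'$ with $\sum t'_i=0$. Every term containing $t'$ can be absorbed into a linear shift $\alpha'$ of $\dot\alpha$, again with zero sum. The form becomes
$$6\,t'\cdot\alpha'-6\gamma s^2.$$
This is nondegenerate, with index $k-1$ if $\gamma<0$ and index $k$ if $\gamma>0$. The total index is therefore $i_\infty(A)$ in the first case and $i_\infty(A)+1$ in the second.

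Now fix $\gamma=\pm1$ and let $m=k+\gamma\varepsilon^2$ with $\varepsilon$ small. For each critical $A$ with $\gamma\mathcal L_K(A)>0$, apply Lemma 7 about the critical point $q^A$ of $\phi$. A nondegenerate critical point persists, and is locally unique, under small $C^2$ perturbations. We obtain a nondegenerate solution $\rho_A$ of mass $m$ with the index just computed. It is the only solution of that mass with coordinates near $(q^A,0)$. Different configurations give different solutions.

Suppose (1) has no solution. We claim that, for small $\varepsilon$, the $\rho_A$ are the only solutions of mass $m$. If not, take a sequence of other solutions with $\varepsilon\to0$. There is no solution of mass $k$, so by Lemma 3 a subsequence concentrates at a configuration $A$.

Apply Lemma 8, first with the scale $r$. The limiting parameter is a critical point of $\phi$ on the hyperplane $\sum\alpha_i=\lim(m-k)/r^2$. By (15), this limit is nonzero and has the sign of $\mathcal L_K(A)$. Hence $\gamma\mathcal L_K(A)>0$ and $\varepsilon\asymp r$.

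Apply Lemma 8 again, with the scale $\varepsilon$. The limiting parameter is now a critical point on $\sum\alpha_i=\gamma$, so it equals $q^A$. The solutions therefore eventually equal $\rho_A$, a contradiction.

Proposition 4 now gives (A) when $\gamma=-1$ and (B) when $\gamma=1$. ∎

**Consequences.** Setting $t=-1$ in (A) gives Corollaries 1.2 and 1.6 of [N], using $1-\chi(B_n)=\frac1{n!}\prod_{j=1}^n(j-\chi(N))$ [KK]. For $k=1$, the condition $m^1_l=0$ forces $x_{l-1}=0$, which gives Theorem 1.3 of [N].

Since $H_{4n-1}(B_n)\ne0$ [KK], relation (B) shows that (1) is solvable whenever $\mathcal L_K<0$ at every local minimum of $\mathcal F_K$. This strengthens Corollary 1.9 of [N]. Its analogue for closed manifolds is in [AN2, Theorem 1.1]. The separate criteria in Theorems 1.7 and 1.8 of [N] are not treated here.

## References

- [AB] A. Ambrosetti, M. Badiale, *Homoclinics: Poincaré–Melnikov type results via a variational approach*, Ann. Inst. H. Poincaré Anal. Non Linéaire 15 (1998).
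- [ABA] M. Ahmedou, M. Ben Ayed, *Morse inequalities at infinity for a resonant mean field equation*, arXiv:2101.12611.
- [AHWZ] M. Ahmedou, Z. Hu, H. Wang, L. Zhang, *Weighted barycenter sets and singular N‑mean field equations with arbitrary exponents*, arXiv:2611.38869.
- [AN1] M. Ahmedou, C. B. Ndiaye, *Morse theory and the resonant Q‑curvature problem*, arXiv:1409.7919.
- [AN2] M. Ahmedou, C. B. Ndiaye, *Morse theory for the resonant Paneitz equation in dimension four*, arXiv:2612.01992.
- [AWZ] M. Ahmedou, L. Wu, L. Zhang, *Morse theory and a degree formula for the resonant singular Paneitz equation on four‑manifolds*, arXiv:2611.34406.
- [BdM] L. Boutet de Monvel, *Boundary problems for pseudo‑differential operators*, Acta Math. 126 (1971).
- [BJLY] D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, *Uniqueness of bubbling solutions of mean field equations*, arXiv:1704.02354.
- [BM] H. Brezis, F. Merle, *Uniform estimates and blow‑up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991).
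- [CL] C.‑C. Chen, C.‑S. Lin, *Topological degree for a mean field equation on Riemann surfaces*, Comm. Pure Appl. Math. 56 (2003).
- [CLMP] E. Caglioti, P.‑L. Lions, C. Marchioro, M. Pulvirenti, *A special class of stationary flows for two‑dimensional Euler equations: a statistical mechanics description*, Comm. Math. Phys. 143 (1992).
- [CQ] S.‑Y. A. Chang, J. Qing, *The zeta functional determinants on manifolds with boundary I, II*, J. Funct. Anal. 147 (1997).
- [DM] Z. Djadli, A. Malchiodi, *Existence of conformal metrics with constant Q‑curvature*, Ann. of Math. 168 (2008).
- [HW] G. Hsiao, W. Wendland, *Boundary Integral Equations*, Springer, 2008.
- [KK] S. Kallel, R. Karoui, *Symmetric joins and weighted barycenters*, Adv. Nonlinear Stud. 11 (2011).
- [L] M. Lucia, *A deformation lemma with an application to a mean field equation*, Topol. Methods Nonlinear Anal. 30 (2007).
- [M] A. Malchiodi, *Morse theory and a scalar field equation on compact surfaces*, Adv. Differential Equations 13 (2008).
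- [N] C. B. Ndiaye, *Variational theory for the resonant T‑curvature equation*, arXiv preprint, July 2021.
- [N1] C. B. Ndiaye, *Constant T‑curvature conformal metrics on 4‑manifolds with boundary*, Pacific J. Math. 240 (2009).
- [OS] H. Ohtsuka, T. Suzuki, *Palais–Smale sequence relative to the Trudinger–Moser inequality*, Calc. Var. Partial Differential Equations 17 (2003).
- [X] X. Xu, *Uniqueness and non‑existence theorems for conformally invariant equations*, J. Funct. Anal. 222 (2005).
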